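\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{subcaption}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wideand}{\quad \text{ and } \quad}

\definecolor{accent}{RGB}{32,76,111}
\tikzset{
  edge/.style={line width=.65pt},
  boundary/.style={line width=.95pt},
  dot/.style={circle,fill=black,inner sep=1.4pt},
  lab/.style={font=\small,inner sep=1.5pt}
}

\title[Toric manifolds over typical $3$-polytopes]{Almost no simple $3$-polytope supports a projective toric manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every simple convex $3$-polytope supports a small cover.
We prove that only an exponentially small proportion of them support a projective toric manifold, or even a toric manifold that is a small resolution of a projective variety.
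For arbitrary toric manifolds, we prove that the proportion tends to $0$ or to $1$, and we construct examples over the truncated icosahedron and over fullerenes whose pentagons are arbitrarily far apart.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, a \emph{triangulation} is a simple plane triangulation of $S^2$ with at least four vertices.
Polytopes are considered up to combinatorial equivalence.
By Steinitz's theorem, triangulations with $m$ vertices are precisely the duals of simple $3$-polytopes with $m$ facets.

Let $P$ be a simple $3$-polytope, and let $G$ be its dual triangulation.
A \emph{fan on $G$} is a labeling of $V(G)$ by vectors of $\Z^3$ such that the labels on each face form a basis of $\Z^3$, and the cones spanned by these bases form a complete fan with underlying complex $G$.
It defines a smooth complete toric threefold $X$, called a \emph{toric manifold over $P$}, and we say that $P$ \emph{supports} $X$.
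Each vertex $v$ gives an invariant prime divisor $X_v\subset X$.
A morphism \emph{contracts} $X_v$ if the image of $X_v$ has dimension at most one.

We say that \emph{almost every} simple $3$-polytope has a property if there is a constant $c>0$ such that, for all large $m$, the proportion of simple $3$-polytopes with $m$ facets that fail to have it is at most $e^{-cm}$.
We use \emph{almost no} for the opposite situation, and we use the same terms for triangulations.

Our main result is the following.

\begin{theorem}\label{thm:main}
    Almost no simple $3$-polytope supports a projective toric manifold.
    More precisely, there is a constant $\varepsilon>0$ such that almost every simple $3$-polytope~$P$ has the following property.
    If $P$ has $m$ facets, then every morphism from a toric manifold over $P$ to a projective variety contracts at least $\varepsilon m$ invariant prime divisors.
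\end{theorem}

The method also gives a criterion for an individual polytope.
A \emph{cycle of pentagons} in $P$ is a cycle of $G$ all of whose vertices have degree five.

\begin{theorem}\label{thm:pentagons}
    Suppose that a toric manifold over $P$ has a morphism to a projective variety that contracts no invariant prime divisor.
    Then $P$ has a triangle, a quadrilateral, or a cycle of pentagons.
\end{theorem}

The other two results concern toric manifolds with no projectivity assumption.
Recall that a \emph{fullerene} is a simple $3$-polytope whose facets are pentagons and hexagons.

\begin{theorem}\label{thm:zero-one}
    Either almost every simple $3$-polytope supports a toric manifold, or almost no simple $3$-polytope does.
    In the first case, every simple $3$-polytope with a triangle adjacent to a quadrilateral supports one.
\end{theorem}

\begin{theorem}\label{thm:fullerenes}
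    The truncated icosahedron supports a toric manifold.
    For every positive integer $r$, so does some fullerene in which any two pentagons are at distance greater than $r$ in the dual triangulation.
\end{theorem}

Davis and Januszkiewicz~\cite{DJ} defined small covers and quasitoric manifolds as topological counterparts of real and complex projective toric manifolds.
They deduced from the Four Color Theorem that both exist over every simple $3$-polytope.
Choi and Kim~\cite{CK} recently obtained the existence of small covers without that theorem, by local reductions and by gluing along short cycles.
The real locus of a toric manifold is a small cover, so one may ask whether this existence theorem already holds in the algebraic category.
The question has a projective form and a complete form.

The projective form is the three-dimensional case of a question posed by Ewald in 1986, which asks for the combinatorial types of smooth lattice polytopes; see~\cite[Question~1.2]{HH}.
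Delaunay~\cite{Delaunay} proved that such a $3$-polytope has a triangle or a quadrilateral.
Other proofs were given by Ayzenberg~\cite{Ayzenberg} and by Haase and Huang~\cite{HH}, who also realized all types with at most nine facets.
Almost every simple $3$-polytope has a triangle, so this obstruction excludes only an exponentially small proportion of the types.
Theorem~\ref{thm:main} excludes all but an exponentially small proportion.
Theorem~\ref{thm:pentagons} extends Delaunay's obstruction to small resolutions of projective varieties, and the dodecahedron shows that its third alternative is needed.

The complete form is a problem of Suyama~\cite[Problem~1]{Suyama}, who asked whether every triangulation carries a fan.
He verified this for at most $18$ vertices, using three operations and a computer search.
Each of his operations leaves a vertex of degree at most four or a cycle of vertices of degree five, so none of them produces the fullerenes in Theorem~\ref{thm:fullerenes}.
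These fullerenes also show that the conclusion of Theorem~\ref{thm:pentagons} fails for general toric manifolds.

The proof of Theorem~\ref{thm:main} is local.
We first prove a version of Theorem~\ref{thm:pentagons} inside a separating triangle.
By itself, this gives no obstruction, because the triangle may span a singular cone.
We then place two such triangles next to a vertex of degree five, where a divisibility argument forces one of them to lie in a nonsingular cone.
The result is a forbidden configuration, and almost every triangulation contains linearly many copies of it.
The same divisibility argument gives Theorem~\ref{thm:zero-one}.
See Sections~\ref{sec:fans}--\ref{sec:counting}.

For Theorem~\ref{thm:fullerenes}, we cover the dual of a fullerene by two poles and five spirals, and we label each spiral by an arithmetic progression.
See Section~\ref{sec:spirals}.

We have not been able to decide which alternative holds in Theorem~\ref{thm:zero-one}, and Suyama's problem remains open.
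The theorem reduces its asymptotic version to the existence of a single example.

\begin{problem}
    Is there a simple $3$-polytope that has a triangle adjacent to a quadrilateral and supports no toric manifold?
\end{problem}

\section{Fans on plane triangulations}\label{sec:fans}

In this section and the next, we fix a fan on a triangulation $G$, and we identify each vertex with its label.
When a vertex $v$ is understood, a bar denotes the image in $\Z^3/\Z v$.
The images of the neighbors of $v$, in cyclic order, generate the complete nonsingular fan of the surface $X_v$.
In particular, they go around the origin exactly once.

Let $vu$ be an edge, and let $vuw$ and $vuw'$ be its two faces.
They are bases of opposite orientations, so there are unique integers $a(v,u)$ and $a(u,v)$ such that
\begin{equation}\label{eq:wall}
    w+w'=a(v,u)\,u+a(u,v)\,v.
\end{equation}
Thus $\bar w+\bar w'=a(v,u)\,\bar u$ at $v$.
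For a function $h\colon V(G)\to\R$, put
$$
    \partial h(vu)=h(w)+h(w')-a(v,u)h(u)-a(u,v)h(v).
$$
The constant function $1$ gives the \emph{curvature}
$$
    \kappa(vu)=2-a(v,u)-a(u,v).
$$
Note that an edge $vu$ of positive curvature satisfies $a(v,u)\le0$ or $a(u,v)\le0$.

The next two lemmas express the standard linear relations among the invariant curves of $X_v$.
Compare~\cite[Section~4]{Ayzenberg}.

\begin{lemma}\label{lem:balance}
    Let $v$ be a vertex, and let $f$ be a linear functional with $f(v)=0$.
    Then
    $$
        \sum_{u\in N(v)} f(u)\,\partial h(vu)=0
    $$
    for every $h$, where $N(v)$ is the set of neighbors of $v$.
\end{lemma}
\begin{proof}
    Adding a linear functional to $h$ does not change $\partial h$, so we may assume that $h(v)=0$.
    List the neighbors cyclically as $u_1,\ldots,u_d$.
    The coefficient of $h(u_i)$ in the sum is
    $$
        f(u_{i-1})+f(u_{i+1})-a(v,u_i)f(u_i),
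    $$
    which vanishes by~\eqref{eq:wall}.
\end{proof}

\begin{lemma}\label{lem:split}
    Suppose that $a(v,u)\le0$, and list the neighbors of $v$ cyclically as $w,u,w',y_1,\ldots,y_{d-3}$.
    Put
    $$
        Y=\begin{cases}
            \{y_1,\ldots,y_{d-3}\} & \text{if } a(v,u)=0,\\
            \{w',y_1,\ldots,y_{d-3}\} & \text{if } a(v,u)<0.
        \end{cases}
    $$
    Then there are positive integers $c_y$ such that, for every $h$,
    \begin{equation}\label{eq:split}
        \partial h(vu)=\sum_{y\in Y}c_y\,\partial h(vy).
    \end{equation}
\end{lemma}
\begin{proof}
    Let $f$ be the integral functional with $f(v)=f(w)=0$ and $f(u)=1$.
    Then $f(w')=a(v,u)\le0$, so the angle from $\bar w$ through $\bar u$ to $\bar w'$ is at least $\pi$.
    Hence $f(y_j)<0$ for all $j$.
    Apply Lemma~\ref{lem:balance} and take $c_y=-f(y)$.
\end{proof}

Now fix a morphism from $X$ to a projective variety.
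We recall some facts from~\cite[Chapter~6]{CLS}.
The pullback of a very ample divisor is linearly equivalent to a basepoint free divisor $L=\sum_v h(v)X_v$.
Its degree on the curve $X_v\cap X_u$ is
$$
    \ell(vu)=\partial h(vu)\ge0,
$$
which we call the \emph{length} of $vu$.
The restriction of $L$ to $X_v$ corresponds to a possibly degenerate lattice polygon, whose side with inner normal $\bar u$ has lattice length $\ell(vu)$.
The dimension of this polygon equals the dimension of the image of $X_v$.

We call $v$ \emph{full} if $X_v$ is not contracted.
Equivalently, the vectors $\bar u$ with $\ell(vu)>0$ do not lie on one line through the origin.

\begin{lemma}\label{lem:full}
    Let $v$ be a full vertex.
    \begin{enumerate}
        \item If $a(v,u)\le0$, then $\ell(vu)>0$.
        \item If $y$ and $y'$ are consecutive neighbors of $v$ with $a(v,y)=a(v,y')=1$, then $\ell(vy)+\ell(vy')>0$.
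    \end{enumerate}
\end{lemma}
\begin{proof}
    For (1), use the notation of Lemma~\ref{lem:split}, and suppose that $\ell(vu)=0$.
    By~\eqref{eq:split}, we have $\ell(vy)=0$ for all $y\in Y$.
    If $a(v,u)<0$, then only $vw$ can have positive length.
    If $a(v,u)=0$, then only $vw$ and $vw'$ can have positive length, and $\bar w'=-\bar w$.
    In either case, $v$ is not full.

    For (2), let $z,y,y',z'$ be consecutive neighbors.
    The relations $\bar z+\bar y'=\bar y$ and $\bar y+\bar z'=\bar y'$ give $\bar z'=-\bar z$.
    The functional that vanishes at $v$ and $z$ and takes the value $1$ at $y$ also takes the value $1$ at $y'$.
    It vanishes at $z'$ and is negative at all remaining neighbors.
    If $\ell(vy)=\ell(vy')=0$, then Lemma~\ref{lem:balance} shows that only $vz$ and $vz'$ can have positive length.
    Again, $v$ is not full.
\end{proof}

A \emph{patch} is a simplicial disc whose boundary is a $3$-cycle.
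Its three boundary vertices are its \emph{corners}, and its other vertices are \emph{inner}.
An edge is \emph{inner} if it has an inner endpoint, that is, if it is not one of the three boundary edges.
A patch contained in $G$ is \emph{pointed} if its corners are linearly independent and the union of its cones is the cone spanned by its corners.

\begin{lemma}\label{lem:pointed}
    A patch contained in a pointed patch is pointed.
    In a family of patches in $G$, no two of which share a face, at most two are not pointed.
\end{lemma}
\begin{proof}
    The boundary of a patch is a simple closed curve on the sphere of directions.
    If the corners are dependent, this curve is a great circle, and the patch fills a half-space.
    If they are independent, the patch fills either the cone that they span or the closure of its complement.
    Thus a patch fails to be pointed exactly when the union of its cones contains a half-space.
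    Both assertions follow, since three open half-spaces through the origin cannot be pairwise disjoint.
\end{proof}

Finally, let $\psi\colon\R^3\to\R$ be the function that is linear on every cone and takes the value $1$ at every vertex.
In~\eqref{eq:wall}, the linear functional that agrees with $\psi$ on the face $vuw$ takes the value $1-\kappa(vu)$ at $w'$.
Hence $\psi$ is concave across $vu$ if and only if $\kappa(vu)\le0$.

\section{Local obstructions}\label{sec:local}

The following lemma compares length with curvature.
Minimizing their ratio is the usual threshold argument of toric Mori theory~\cite{Reid}, and it also appears in~\cite[Section~4]{HH}.
Here we minimize over a patch only, and we allow edges of length zero.

\begin{lemma}\label{lem:cycle}
    Let $U$ be either $V(G)$ or the set of inner vertices of a pointed patch, and let $E$ be the set of edges with an endpoint in $U$.
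    Suppose that every vertex of~$U$ is full and has degree at least five.
    If some edge of $E$ has positive curvature, then $G[U]$ contains a cycle whose vertices have degree five in $G$.
\end{lemma}
\begin{proof}
    We first observe that
    \begin{equation}\label{eq:inside}
        vu\in E \text{ and } a(v,u)\le0 \quad\Longrightarrow\quad v\in U \text{ and } \ell(vu)>0.
    \end{equation}
    Indeed, if $v\notin U$, then $v$ is a corner of the patch.
    Some functional vanishes at $v$ and is positive at all other vertices of the patch.
    Both faces on $vu$ belong to the patch, so applying this functional to~\eqref{eq:wall} gives $a(v,u)>0$.
    Thus $v\in U$, and Lemma~\ref{lem:full}(1) applies.

    By~\eqref{eq:inside}, every edge of $E$ with positive curvature has positive length.
    Hence
    $$
        t=\min\{\ell(e)/\kappa(e) \mid e\in E,\ \kappa(e)>0\}
    $$
    is positive.
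    The function $\mu=\ell-t\kappa$ has the form $\partial h$ and is nonnegative on $E$.
    An edge $e\in E$ with $\mu(e)=0$ is of one of two kinds.
    We call it \emph{tight} if $\ell(e)$ and $\kappa(e)$ are positive, and \emph{null} if both are zero.
    By~\eqref{eq:inside}, every null edge $vy$ satisfies
    $$
        a(v,y)=a(y,v)=1.
    $$
    A tight edge of minimum length is called \emph{shortest}.

    Let $vu$ be a shortest edge with $a(v,u)\le0$.
    Then $v\in U$, so all edges at $v$ belong to $E$.
    Use the notation of Lemma~\ref{lem:split}.
    Applying~\eqref{eq:split} to $\mu$, we see that each edge $vy$ with $y\in Y$ is tight or null.
    Applying it to $\ell$, we see that exactly one of these edges is tight, and that this edge is again shortest.
    By Lemma~\ref{lem:full}(2), no two consecutive edges at $v$ are null.
    Therefore $|Y|\le3$, and if $|Y|=3$, then the middle edge is the tight one.

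    Suppose that $a(v,u)<0$.
    Then $|Y|=d-2\ge3$, so $d=5$, the edge $vy_1$ is tight, and the edge $vy_2$ is null.
    Reversing the cyclic order shows that $vy_2$ is tight, a contradiction.
    We have proved that
    \begin{equation}\label{eq:zero}
        vu \text{ is shortest and } a(v,u)\le0 \quad\Longrightarrow\quad a(v,u)=0.
    \end{equation}
    In particular, $\bar w'=-\bar w$ and $d\in\{5,6\}$.

    Suppose that $d=6$.
    Then $vy_2$ is shortest, while $vy_1$ and $vy_3$ are null.
    Adding the relations
    $$
        \bar w'+\bar y_2=\bar y_1 \wideand \bar y_2+\bar w=\bar y_3
    $$
    gives $a(v,y_2)=2$.
    Since $\kappa(vy_2)>0$, we obtain $a(y_2,v)<0$.
    This contradicts~\eqref{eq:zero} for the edge $y_2v$.

    Hence $d=5$.
    After reversing the cyclic order if necessary, we may assume that $vy_1$ is null and $vy_2$ is shortest.
    The relation $\bar w'+\bar y_2=\bar y_1$ gives $\bar y_1+\bar w=\bar y_2$.
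    Thus $a(v,y_2)=1$, and so $a(y_2,v)\le0$.

    We can now repeat the argument with $(y_2,v)$ in place of $(v,u)$.
    Since $y_2\ne u$, this produces an infinite walk without backtracking through vertices of $U$ of degree five.
    Such a walk contains a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pentagons}]
    Every vertex is full.
    If the conclusion fails, then Lemma~\ref{lem:cycle} with $U=V(G)$ gives $\kappa\le0$ on all edges.
    Thus $\psi$ is concave on $\R^3$, and
    $$
        \psi(x)+\psi(-x)\le2\psi(0)=0
    $$
    for every $x$.
    This is impossible, because $\psi$ is positive away from the origin.
\end{proof}

Inside a patch, concavity of $\psi$ is not a contradiction unless the cone spanned by the corners is under control.
The next construction provides this control.

A \emph{marked patch} is a patch $D$ with one distinguished corner.
Let $x$ be this corner, and let $u$ and $u'$ be the other two.
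Add a vertex $o$ and the faces $oxu$ and $oxu'$, and denote the resulting patch by $D^+$.
Its corners are $o$, $u$, and $u'$.

Take two copies $D_1^+$ and $D_2^+$ of $D^+$.
Write $o,u_0,u_i$ for the corners of $D_i^+$, and write $x_i$ for the marked corner of $D_i$.
Glue the two copies along the edge $ou_0$, and add the face $ou_1u_2$.
We obtain a patch $W(D)$ with corners $u_0$, $u_1$, and $u_2$.
See Figure~\ref{fig:patch}.

\begin{figure}
    \centering
    \begin{subfigure}{.42\textwidth}\centering
        \begin{tikzpicture}[scale=.85]
            \coordinate (o) at (0,2.6);\coordinate (u) at (-2,-1.4);
            \coordinate (v) at (2,-1.4);\coordinate (x) at (0,.9);
            \fill[accent!12] (x)--(u)--(v)--cycle;
            \draw[boundary] (o)--(u)--(v)--cycle;
            \foreach \p in {o,u,v} \draw[edge] (x)--(\p);
            \foreach \p in {o,u,v,x} \node[dot] at (\p) {};
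            \node[lab,above=3pt] at (o) {$o$};\node[lab,below left] at (u) {$u$};
            \node[lab,below right] at (v) {$u'$};\node[lab,right=4pt] at (x) {$x$};
            \node[lab] at (0,-.6) {$D$};
        \end{tikzpicture}
        \caption{The patch $D^+$.}
    \end{subfigure}\hfill
    \begin{subfigure}{.52\textwidth}\centering
        \begin{tikzpicture}[scale=.85]
            \coordinate (u0) at (0,2.6);\coordinate (u1) at (-2.7,-1.4);
            \coordinate (u2) at (2.7,-1.4);\coordinate (o) at (0,-.75);
            \coordinate (x1) at (-.7,-.2);\coordinate (x2) at (.7,-.2);
            \fill[accent!12] (x1)--(u0)--(u1)--cycle;
            \fill[accent!12] (x2)--(u0)--(u2)--cycle;
            \draw[boundary] (u0)--(u1)--(u2)--cycle;
            \foreach \p in {u0,u1,u2,x1,x2} \draw[edge] (o)--(\p);
            \draw[edge] (u0)--(x1)--(u1) (u0)--(x2)--(u2);
            \foreach \p in {o,u0,u1,u2,x1,x2} \node[dot] at (\p) {};
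            \node[lab,above=3pt] at (u0) {$u_0$};\node[lab,below left] at (u1) {$u_1$};
            \node[lab,below right] at (u2) {$u_2$};\node[lab,below=3pt] at (o) {$o$};
            \node[lab,below=4pt] at (x1) {$x_1$};\node[lab,below=4pt] at (x2) {$x_2$};
            \node[lab] at (-1.1,.25) {$D_1$};\node[lab] at (1.1,.25) {$D_2$};
        \end{tikzpicture}
        \caption{The patch $W(D)$.}
    \end{subfigure}
    \caption{Forcing a nonsingular cone.}
    \label{fig:patch}
\end{figure}

\begin{lemma}\label{lem:force}
    Suppose that $W(D)$ is a pointed patch in $G$.
    Then, for $i=1$ or $i=2$, the vectors $o,u_0,u_i$ form a basis of $\Z^3$, and
    $$
        x_i=u_0+u_i+no
    $$
    for some positive integer $n$.
\end{lemma}
\begin{proof}
    Write the relation~\eqref{eq:wall} for the edge $ox_i$ as
    \begin{equation}\label{eq:force}
        k_ix_i=u_0+u_i+n_io.
    \end{equation}
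    By Lemma~\ref{lem:pointed}, the patch $D_i^+$ is pointed.
    Its inner vertex $x_i$ is therefore a positive combination of the independent vectors $o,u_0,u_i$.
    Hence $k_i$ and $n_i$ are positive.

    We work in $\Z^3/\Z o$, which has the basis $\bar u_1,\bar u_2$.
    Since $o$ is a positive combination of $u_0,u_1,u_2$, we have
    $$
        \bar u_0=-s\bar u_1-t\bar u_2
    $$
    for positive integers $s$ and $t$.
    The vectors $\bar x_i,\bar u_i$ also form a basis, so~\eqref{eq:force} gives $k_i=|\det(\bar u_0,\bar u_i)|$.
    Thus $k_1=t$ and $k_2=s$, and~\eqref{eq:force} becomes
    $$
        t\bar x_1=(1-s)\bar u_1-t\bar u_2 \wideand s\bar x_2=-s\bar u_1+(1-t)\bar u_2.
    $$
    It follows that $t$ divides $s-1$ and $s$ divides $t-1$.
    If both $s$ and $t$ were greater than one, then we would have $t<s$ and $s<t$.
    Hence $k_i=1$ for some $i$.
    Since $o,u_0,x_i$ form a basis, so do $o,u_0,u_i$.
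\end{proof}

Let $B$ be the patch obtained by removing one face from the triangulation dual to the truncated icosahedron, and mark any of its corners.
It has $29$ inner vertices.
Each has degree five or six, and no two of degree five are adjacent.

\begin{lemma}\label{lem:obstruction}
    If $W(B)$ is a pointed patch in $G$, then one of its inner vertices is not full.
\end{lemma}
\begin{proof}
    Suppose that all inner vertices are full.
    Choose $i$ as in Lemma~\ref{lem:force}, and consider the copy $B_i$ of $B$.
    It is pointed, with corners $x_i,u_0,u_i$.
    By Lemma~\ref{lem:cycle}, none of its inner edges has positive curvature.
    Thus $\psi$ is concave on the cone spanned by $x_i,u_0,u_i$.

    Take an inner vertex $v$ of $B_i$, and write
    $$
        v=\alpha x_i+\beta u_0+\gamma u_i \qquad\text{with } \alpha,\beta,\gamma>0.
    $$
    Concavity and homogeneity give
    $$
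        1=\psi(v)\ge\alpha+\beta+\gamma.
    $$
    On the other hand, $\alpha+\beta$ is the coefficient of $u_0$ when $v$ is written in the basis $o,u_0,u_i$.
    It is therefore a positive integer, and $\alpha+\beta+\gamma>1$.
    This is a contradiction.
\end{proof}

\section{Almost every polytope}\label{sec:counting}

A \emph{copy} of a patch in a triangulation is a subcomplex isomorphic to it.
Results of the following type go back to Richmond and Wormald~\cite{RW}.
We include a proof of the form that we need.

\begin{lemma}\label{lem:copies}
    Let $W$ be a patch with at least one inner vertex.
    There is a constant $\varepsilon>0$ such that almost every triangulation $G$ contains at least $\varepsilon|V(G)|$ copies of~$W$, no two of which share a face.
\end{lemma}
\begin{proof}
    A \emph{root} of a triangulation is a face together with an ordering of its vertices.
    Tutte~\cite{Tutte} proved that the number of rooted triangulations with $m=n+3$ vertices is
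    $$
        r_m=\frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!}.
    $$
    In particular, $r_{m+1}/r_m<256/27<10$.

    Let $W$ have $f$ faces and $w$ inner vertices.
    An embedding of $W$ in a triangulation is determined by its restriction to any one face.
    Hence each face of a triangulation lies in at most $6f$ copies of $W$.
    Put
    $$
        C=6f^2+1,\quad \delta=\frac{1}{6C\cdot10^{w}}, \wideand k=\lfloor\delta m\rfloor,
    $$
    and assume that $k\ge1$.
    Let $b_m$ be the number of rooted triangulations with $m$ vertices that contain fewer than $k$ copies of $W$.

    In such a triangulation, choose $k$ of the $2m-5$ faces other than the root, and replace each by a copy of $W$.
    The result is a rooted triangulation with $m+kw$ vertices.
    It has $fk$ new faces, so it contains at most $k+6f^2k=Ck$ copies of $W$.
    The original rooted triangulation and the chosen faces can be recovered once the $k$ inserted copies are specified.
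    Therefore
    $$
        b_m\binom{2m-5}{k}\le r_{m+kw}\binom{Ck}{k}.
    $$
    The first binomial coefficient is at least $(m/k)^k\ge\delta^{-k}$, and the second is at most $(3C)^k$.
    It follows that
    $$
        b_m/r_m\le(3C\delta\cdot10^w)^k=2^{-k}.
    $$

    Each triangulation with $m$ vertices gives at least one and at most $12m$ rooted triangulations.
    Thus the proportion of triangulations with fewer than $k$ copies is at most $12m\cdot2^{-k}$.
    Finally, each copy shares a face with fewer than $C$ copies.
    From $k$ copies we can therefore select at least $k/C$, no two of which share a face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Lemma~\ref{lem:copies}, there is a constant $\varepsilon>0$ such that almost every triangulation $G$ with $m$ vertices contains at least $\varepsilon m+2$ copies of $W(B)$, no two of which share a face.
    In particular, no two of them share an inner vertex.

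    Consider any fan on $G$ and any morphism from its toric manifold to a projective variety.
    By Lemma~\ref{lem:pointed}, at least $\varepsilon m$ of the copies are pointed.
    By Lemma~\ref{lem:obstruction}, each pointed copy has an inner vertex whose divisor is contracted.
    This proves the second assertion.
    The first follows, since the identity map of a projective toric manifold contracts nothing.
\end{proof}

Lemma~\ref{lem:force} does not involve a morphism to a projective variety, so it applies to every toric manifold.
We call a marked patch $D$ \emph{admissible} if $D^+$ is the underlying complex of a nonsingular subdivision of a nonsingular cone, with the corners of $D^+$ as the generators of that cone.

\begin{proof}[Proof of Theorem~\ref{thm:zero-one}]
    Suppose first that some marked patch $D$ is not admissible.
    By Lemma~\ref{lem:copies}, almost every triangulation contains three copies of $W(D)$, no two of which share a face.
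    If such a triangulation had a fan, then one of the copies would be pointed.
    Lemmas~\ref{lem:pointed} and~\ref{lem:force} would then give a pointed copy of $D^+$ whose corners form a basis, contrary to the choice of $D$.
    Thus almost no triangulation has a fan.

    Suppose now that every marked patch is admissible.
    Let $G$ have a vertex $y$ of degree three adjacent to a vertex $o$ of degree four.
    List the neighbors of $o$ cyclically as $y,u,x,u'$.
    Then $xuu'$ is a $3$-cycle.
    Let $D$ be the patch that it bounds on the side not containing $o$, marked at $x$.
    Deleting $y$ and its three faces from $G$ leaves $D^+$.
    Realize $D^+$ as a nonsingular subdivision of a nonsingular cone, and put
    $$
        y=-(o+u+u').
    $$
    This gives a fan on $G$, which subdivides the fan of $\mathbb{CP}^3$.
    Finally, Lemma~\ref{lem:copies}, applied to the patch with corners $x,u,u'$ and inner vertices $o,y$, shows that almost every triangulation has such a pair of vertices.
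\end{proof}

\section{Spirals and fullerenes}\label{sec:spirals}

We now prove Theorem~\ref{thm:fullerenes}.
Let $M\ge1$, and let $\Gamma$ be a lattice path from $(0,0)$ to $(M,M)$ with steps $R=(1,0)$ and $U=(0,1)$.
We define a graph $G(\Gamma)$ with two poles $N$ and $S$ and with vertices $v_{j,t}$, where $j\in\Z/5\Z$ and $0\le t\le M$.
Its edges are those of the five paths
$$
    S-v_{j,0}-v_{j,1}-\cdots-v_{j,M}-N,
$$
together with the edges $v_{j,s}v_{j+1,t}$ for all $j$ and all lattice points $(s,t)$ of $\Gamma$.
See Figure~\ref{fig:strip}.

\begin{figure}
    \centering
    \begin{tikzpicture}[xscale=1.45,yscale=1.3]
        \draw[boundary] (0,0)--(5,0) (0,1)--(5,1);
        \foreach \s/\t in {0/0,0/1,0/2,1/2,1/3,2/3,2/4,3/4,3/5,4/5,5/5}
            \draw[edge] (\s,0)--(\t,1);
        \draw[boundary] (0,0)--(-.9,.5)--(0,1) (5,0)--(5.9,.5)--(5,1);
        \foreach \t in {0,...,5}{
            \node[dot] at (\t,0) {};\node[dot] at (\t,1) {};
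            \node[lab,below=4pt] at (\t,0) {$v_{j,\t}$};
            \node[lab,above=4pt] at (\t,1) {$v_{j+1,\t}$};
        }
        \node[dot] at (-.9,.5) {};\node[dot] at (5.9,.5) {};
        \node[lab,left=3pt] at (-.9,.5) {$S$};\node[lab,right=3pt] at (5.9,.5) {$N$};
    \end{tikzpicture}
    \caption{Five copies of this strip form the dual of the truncated icosahedron.}
    \label{fig:strip}
\end{figure}

The next lemma extends Suyama's operation $C_5$ from~\cite{Suyama}, whose repeated application to the pentagonal bipyramid gives the paths $(UR)^M$.

\begin{lemma}\label{lem:spiral}
    The graph $G(\Gamma)$ is a triangulation, and it has a fan.
\end{lemma}
\begin{proof}
    Let $w_0,\ldots,w_4$ be the vectors $(1,0)$, $(1,1)$, $(0,1)$, $(-1,0)$, and $(0,-1)$, which generate a complete nonsingular fan in $\R^2$.
    Put
    $$
        v_{j,t}=(w_j,t),\quad N=(0,0,1), \wideand S=(0,0,-1).
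    $$
    The product of the cone spanned by $w_j,w_{j+1}$ with $\R$ is divided into three cones.
    Two of them are spanned by $S,v_{j,0},v_{j+1,0}$ and by $N,v_{j,M},v_{j+1,M}$.
    The third is the cone over the rectangle $[w_j,w_{j+1}]\times[0,M]$, and the edges given by $\Gamma$ triangulate this rectangle.
    We thus obtain a complete simplicial fan with graph $G(\Gamma)$.
    Every face contains a pole or two vertices that differ by $(0,0,1)$.
    Hence its determinant is $\pm\det(w_j,w_{j+1})=\pm1$.
\end{proof}

For $\Gamma=UR$, the dual polytope is the dodecahedron.
Choose large positive integers $g_j$ such that the inequalities $\langle w_j,x\rangle\le g_j$ define a pentagon with long sides.
The fan above refines the normal fan of the polytope
$$
    \langle w_j,x\rangle\le g_j,\qquad \langle w_j,x\rangle+z\le g_j,\qquad |z|\le1,
$$
and the two fans have the same twelve rays.
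Thus the third alternative in Theorem~\ref{thm:pentagons} cannot be omitted.

To separate the pentagons, we let the path move away from the diagonal.
Put $c_i=i(i+1)/2$.
For positive integers $n$ and $p$, let $\Gamma_{n,p}$ be the path with the word
$$
    U(UR)^1\,U(UR)^2\cdots U(UR)^n\cdot(UR)^p\cdot(UR)^nR\cdots(UR)^2R\,(UR)^1R.
$$
Here $M=n+2c_n+p$.
The path is invariant under the reflection
\begin{equation}\label{eq:reflection}
    (s,t)\longmapsto(M-t,M-s).
\end{equation}

\begin{lemma}\label{lem:degrees}
    In $G(\Gamma_{n,p})$, the vertices $N$, $S$, $v_{j,c_n}$, and $v_{j,M-c_n}$ have degree five, and all other vertices have degree six.
\end{lemma}
\begin{proof}
    The poles have degree five.
    Let $f(t)$ and $g(t)$ be the numbers of lattice points of $\Gamma_{n,p}$ whose first and second coordinates, respectively, equal $t$.
    Then
    $$
        \deg(v_{j,t})=2+f(t)+g(t).
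    $$
    The word begins with $U$ and ends with $R$.
    The subword $UU$ occurs exactly at the beginnings of the blocks $U(UR)^i$, and the $i$th such block starts at $(c_{i-1},c_i-1)$.
    The occurrences of $RR$ are obtained from these by~\eqref{eq:reflection}.
    Consequently,
    \begin{align*}
        f(c_i)=g(M-c_i)&=3 \qquad\text{for } 0\le i<n,\\
        g(c_i)=f(M-c_i)&=1 \qquad\text{for } 0\le i\le n,
    \end{align*}
    and all other values of $f$ and $g$ equal $2$.
    The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fullerenes}]
    By Lemmas~\ref{lem:spiral} and~\ref{lem:degrees}, the dual of $G(\Gamma_{n,p})$ is a fullerene that supports a toric manifold.
    The case $(n,p)=(1,2)$ is shown in Figure~\ref{fig:strip}.
    This fullerene has $32$ facets, and no two of its pentagons are adjacent.
    Its twelve pentagons therefore cover its $60$ vertices, and contracting them gives a $5$-regular triangulation, which is the icosahedron.
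    Hence this fullerene is the truncated icosahedron.

    Given $r$, take $n=2r^2+4r$ and $p=n^2$.
    We call $t$ the \emph{height} of $v_{j,t}$.
    Every point $(s,t)$ of $\Gamma_{n,p}$ satisfies $0\le t-s\le n+1$, so an edge not containing a pole changes the height by at most $n+1$.
    Since
    $$
        \frac{c_n}{n+1}=\frac n2>r \wideand \frac{M-2c_n}{n+1}=n>r,
    $$
    each pole is at distance greater than $r$ from every other vertex of degree five, and each $v_{j,c_n}$ is at distance greater than $r$ from each $v_{j',M-c_n}$.

    By the symmetry~\eqref{eq:reflection}, it remains to exclude a path of length at most $r$ from $v_{j,c_n}$ to $v_{j',c_n}$ with $j\ne j'$.
    Such a path avoids the poles, and its heights differ from $c_n$ by at most $r(n+1)$.
    We have
    $$
        c_n-c_{n-2r}\ge2r(n-2r)\ge r(n+1) \wideand p>r(n+1),
    $$
    so these heights lie in the interval $[c_{n-2r},c_n+p)$.
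    If $(s,t)$ is a point of $\Gamma_{n,p}$ with $s$ in this interval, then
    $$
        n-2r\le t-s\le n+1.
    $$
    Hence an edge of the path that changes the first index by $\sigma\in\{-1,0,1\}$ changes the height by $\sigma n$, up to an error of at most $2r$.
    The sum of the numbers $\sigma$ is nonzero because $j\ne j'$, while the total change in height is zero.
    This gives $n\le2r^2$, a contradiction.
\end{proof}

\end{document}
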